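\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\elr}{{\mathbf r}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{An exact criterion for analytic continuation in complex WKB}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplace transformed Schr\"odinger equation with an arbitrary meromorphic potential on the plane. For each direction, we give a necessary and sufficient condition on the potential for solutions of the Cauchy problem to continue in that direction, from sheet to sheet, off locally finitely many cuts. This yields the optimal hypothesis in a continuation theorem of Getmanenko and Tamarkin. For entire potentials the sharp growth threshold is order $1/2$, minimal type.
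\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{pde}
-\Psi_{xx}+V(x)\Psi_{ss}=0
\end{equation}
in two complex variables. It is the Laplace transform of $\hbar^2\psi''=V\psi$, and its singularities govern the Stokes phenomenon for WKB series \cite{V}. For polynomial $V$, Getmanenko and Tamarkin \cite{GT} proved that solutions of the Cauchy problem continue indefinitely in a cone of directions, off a locally finite family of cuts. Their method also covers entire $V$ with finitely many zeros, subject to a condition at infinity \cite[Sec.~2.7.1]{GT}.

Here $V\not\equiv0$ is {\it any meromorphic function on $\C$}. We determine exactly when such a continuation exists, one direction at a time.

\subsection{Cauchy problem}
Let $\cU$ be the plane with the zeros and poles of $V$ removed, and let $X$ be its universal cover. Fix a branch of $V^{1/4}$ on $X$ and a primitive $z:X\to\C$ of $V^{1/2}dx$. A {\it Riemann domain} is a Riemann surface $Y$, possibly disconnected, with a local biholomorphism $\pi:Y\to\C$. Thus $(X,z)$ is a Riemann domain.

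\subsubsection{Solution surfaces}
Fix $x_0\in X$ and a connected Riemann domain $D$. A {\it solution surface} is a connected Hausdorff complex surface $\cS$ with a local biholomorphism $\cS\to X\times\C$ and a holomorphic lift $h:D\to\cS$ of the map $m\mapsto(x_0,\pi(m))$, such that for all $\psi_0,\psi_1\in\cO(D)$ there is a solution of \eqref{pde} on $\cS$ with
$$\Psi\circ h=\psi_0,\qquad \Psi_x\circ h=\psi_1 .$$
The fibre $\cS^x$ over $x\in X$ is a Riemann domain with coordinate $s$.

\subsubsection{Elementary solutions}
Let $T(x,x_0;\lambda)=\sum T_n(x,x_0)\lambda^n$ be the matrix which carries $(\psi,\psi')$ from $x_0$ to $x$ for the equation $\psi''=\lambda^2V\psi$. It is entire of exponential type in $\lambda$, locally uniformly in $x$. Hence
$$\hat T(x,x_0;s)=\sum_{n\ge0} n!\,T_n(x,x_0)\,s^{-n-1}$$
converges for large $|s|$. The columns of $\hat T$ are the pairs $(\Psi,\Psi_x)$ for the data $(1/s,0)$ and $(0,1/s)$.

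\subsection{The condition on the potential}
For a point $y$ of a Riemann domain $Y$ and $w\in\C$, let $y+w$ be the endpoint of the lift of $[\pi(y),\pi(y)+w]$ starting at $y$, if this lift exists. The points $y+te^{i\theta}$, $t\ge0$, that exist form the {\it ray of direction $\theta$} from $y$. Let $\ell_\theta(y)\in(0,\infty]$ be its length. If the length is finite, the number $\pi(y)+\ell_\theta(y)e^{i\theta}$ is the {\it end} of the ray.

Call $Y$ {\it $\theta$-finite} if, for every compact $C\subset Y$ and every $L<\infty$, the rays of direction $\theta$ which start in $C$ and have length at most $L$ have only finitely many ends. This says that every sheet of $Y$ continues in the direction $\theta$ off locally finitely many cuts. Our condition is
$$
(F_\theta)\qquad X\text{ is both $\theta$-finite and $(\theta+\pi)$-finite.}
$$
In the $x$-plane, a ray of finite length is a Stokes curve running into a zero or a simple pole, or reaching infinity with finite action. So $(F_\theta)$ says that Stokes curves of bounded length do not accumulate in $\cU$.

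\subsection{Formulation of the results}
The first theorem makes no assumption on $V$ or $D$.

\begin{Thm}\label{T1}
There is a solution surface $\cS=\cS(x_0,D)$ with the following properties.

1) Let $\gamma$ be a piecewise smooth path in $X$ starting at $x_0$. Let $m\in D$ be such that $m+w$ exists whenever $|w|\le\int_\gamma|dz|$. Then $\gamma\times\{\pi(m)\}$ lifts to a path in $\cS$ starting at $h(m)$.

2) Let $y\in\cS^x$ and $\ell_\theta(y)<\infty$. Then the closed segment from $s(y)$ to the end of this ray contains a point
\begin{equation}\label{broken}
\beta\pm\Big(z(x)+2\sum_{j=1}^k(-1)^j\omega_j-(-1)^kz(x_0)\Big),\qquad k\ge0 .
\end{equation}
Here $\beta$ is the end of a ray of direction $\theta$ in $D$, and the $\omega_j$ are ends of rays of directions $\theta$ or $\theta+\pi$ in $X$. These rays have total length at most $\ell_\theta(y)$, and they start in compact sets which can be chosen locally independent of $y$.
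\end{Thm}

Our main result is the following criterion.

\begin{Thm}\label{T2}
For every $\theta\in\R$ the following are equivalent.

a) $V$ satisfies $(F_\theta)$.

b) For every $x_0$ and every $\theta$-finite $D$, all fibres of $\cS(x_0,D)$ are $\theta$-finite.

c) There is an $x_0$ such that, for every $x\in X$ and $L\in\R$, the matrix $\hat T(x,x_0;\cdot)$ continues analytically from infinity along the half-line $\{e^{i\theta}(a+ib):a\le L\}$ for all but finitely many $b\in\R$.
\end{Thm}

Thus the first sheets of two particular solutions already decide the behaviour of all solutions on the whole of $\cS$.

We now turn to the setting of \cite{GT}. Let $0<\alpha<\pi/2$, and put $\elr_{\pm\alpha}=e^{\pm i\alpha}[0,\infty)$ and $K=\elr_\alpha+\elr_{-\alpha}$. Let $S_\alpha$ be the strip $-\alpha<\Im\tau<2\pi+\alpha$, with the projection $s=e^\tau$.

\begin{Thm}\label{T3}
Fix $x_0\in X$. The conditions $(F_\alpha)$ and $(F_{-\alpha})$ both hold if and only if there is a solution surface $\cS$ for $D=S_\alpha$ with the following properties.

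1) For every piecewise smooth path $\gamma$ in $X$ starting at $x_0$ there is an $N$ such that the restriction of $h$ to the half-plane $\{\Re s<-N\}\subset S_\alpha$ extends to a lift of $\gamma\times\{\Re s<-N\}$.

2) Let $\bU$ be an open parallelogram with sides parallel to $e^{\pm i\alpha}$, and let $\sigma:\bU\to\cS^x$ be a section. For either choice of sign there is a set $\Gamma\subset\bU+K$, meeting every cone $s-K$ in a finite set, such that $\Gamma+\elr_{\pm\alpha}$ misses $\bU$ and $\sigma$ extends uniquely to $(\bU+K)\setminus(\Gamma+\elr_{\pm\alpha})$.
\end{Thm}

Property 1) says that $\cS$ contains the initial sheet. Property 2) is the conclusion of \cite[Theorems 1.1 and 3.12]{GT} together with its mirror image. The hypotheses of \cite{GT} imply $(F_{\pm\alpha})$, by Lemma \ref{suff}. That lemma also gives $(F_\theta)$, for all $\theta$, when $V$ is rational, when $V=\cos x-E$, and when $V=\wp(x)-E$. For entire potentials we find the exact growth threshold.

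\begin{Thm}\label{T4}
Write $M(r)=\max_{|x|=r}|V(x)|$.

1) If $V$ is entire and $\log M(r)=o(\sqrt r)$, then $(F_\theta)$ holds for all $\theta$.

2) For every $\theta$ and every $\kappa>0$ there is an entire $V$ with $\log M(r)\le\kappa\sqrt r$ for which $(F_\theta)$ fails.

3) There is an entire $V$ of order $2$ for which $(F_\theta)$ fails for every $\theta$.
\end{Thm}

Endless continuation for polynomial potentials was predicted by Voros \cite{V} and \'Ecalle; see \cite{E} for the weighted convolution products attached to such problems. Sternin and Shatalov \cite{ShSt} proposed a proof by a series of iterated integrals. Getmanenko \cite{G} continued its terms to a first sheet, leaving convergence open. Nikolaev \cite{N} proved resurgence of WKB solutions on a compact Riemann surface when all zeros of the potential are simple. In that setting there are finitely many critical points and the analogue of $(F_\theta)$ is automatic. What is new here is the treatment of arbitrary transcendental potentials, and the converse.

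We do not study growth as $s\to\infty$, nor decide which of the points \eqref{broken} are true singularities. We also leave open whether a natural boundary can occur when $(F_\theta)$ fails.

\subsection{Idea of the proof}
The solution is a series of integrals over broken characteristics. We continue it by deforming the simplices of integration in a Lipschitz manner, as Sauzin \cite{Sa} did for convolution products. All simplices are moved at once by an explicit displacement, which is blocked only if every vertex of some broken characteristic reaches the end of its ray. As in \cite{GT}, the surface $\cS$ is a part of an \'etale space.

The converse is an inverse problem. If the Riemann function continues along a ray, then the Gelfand--Levitan equation \cite{GL} shows that $x$, as a function of $z$, continues meromorphically along a corresponding ray of $X$. For a meromorphic $V$ this forces that ray to continue in $X$. The underlying local correspondence between a potential and the Borel transform of its Weyl function is the theme of \cite{Si}.

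\section{Conventions and Notations}

\subsection{Riemann domains}
A Riemann domain carries the path metric $|d\pi|$. The map $(y,w)\mapsto y+w$ is continuous on its domain, which is open. Hence $\ell_\theta$ is lower semicontinuous. By compactness, $Y$ is $\theta$-finite if and only if, for all $y\in Y$ and $L<\infty$,
$$\ell_\theta(y+ibe^{i\theta})>L\quad\text{for all sufficiently small real }b\ne0 .$$
In that case only finitely many rays of length at most $L$ start on any compact segment transversal to the direction $\theta$.

\begin{Lemma}\label{suff}
Condition $(F_\theta)$ holds in each of the following cases:

1) $V$ is rational;

2) $V$ has finitely many zeros and poles, and no ray of direction $\theta$ or $\theta+\pi$ reaches $x=\infty$ in finite length;

3) in the metric $|V|^{1/2}|dx|$, the distance from a fixed point to the circle $|x|=r$ tends to infinity with $r$.
\end{Lemma}

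\textsc{Proof.} The projection of a ray of finite length has no cluster point in $\cU$, so it converges to a zero, a pole or $\infty$. In each of the three cases, rays of length at most $L$ from a compact set can converge to only finitely many points, and $Vdx^2$ is meromorphic at each of them. Its order $n$ at such a point is at least $-1$, and exactly $n+2$ trajectories of direction $\theta$ end there. The final arc of length $L$ of each trajectory meets a short transversal segment finitely many times, because successive crossings are separated by a fixed length. $\Box$

\subsection{The equation in the action variable}
Put $\Phi=V^{1/4}\Psi$ and $q=V^{-1/4}\partial_z^2V^{1/4}\in\cO(X)$. Then \eqref{pde} becomes
\begin{equation}\label{wave}
\Phi_{zz}-\Phi_{ss}=q\,\Phi .
\end{equation}
With $f_+=\Phi$, $f_-=\Phi_z-\Phi_s$, $a_+=1$ and $a_-=q$, this is the system
\begin{equation}\label{sys}
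(\partial_z-\nu\partial_s)f_\nu=a_\nu f_{-\nu},\qquad\nu=\pm1 .
\end{equation}
Prescribing $\psi_0,\psi_1$ is equivalent to prescribing the values $\phi=(\phi_+,\phi_-)\in\cO(D)^2$ of $f_\pm$ over $x_0$.

\subsection{Classical facts}\label{classical}
In the coordinates $u=(s+z)/2$, $v=(s-z)/2$, equation \eqref{wave} reads $\Phi_{uv}=-q(u-v)\Phi$. Let $A,B\subset\C$ be simply connected domains with $q$ holomorphic on $A-B$. The following facts are proved by successive approximations; see \cite{Ve}.

\medskip
(G) Holomorphic functions on $A\times\{v_*\}$ and $\{u_*\}\times B$ which agree at $(u_*,v_*)$ are the restrictions of a unique holomorphic solution on $A\times B$.

(C) If $A$ is convex and $B=A-z_1$, holomorphic Cauchy data on the line $u-v=z_1$ determine a unique solution on $A\times B$. It depends continuously on the data.
\medskip

Suppose that $q$ is holomorphic near $z=0$. By (G) there are unique germs of solutions $R,J$ of \eqref{wave} with $R(z,\pm z)=1$ and $J(z,\pm z)=\frac12\int_0^zq$. Both are even in the second variable, and $R$ is the {\it Riemann function}. For small $z$, the solution with data $\Phi(0,\cdot)=\varphi_0$, $\Phi_z(0,\cdot)=\varphi_1$ is
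\begin{equation}\label{riemann}
\Phi(z,s)=\frac{\varphi_0(s+z)+\varphi_0(s-z)}2+\frac12\int_{-z}^z\big(J(z,t)\varphi_0(s-t)+R(z,t)\varphi_1(s-t)\big)dt .
\end{equation}
The same formula holds for real $z,s$ and smooth data.

\section{Construction of the surface}

In this section we construct $\cS$. We then deduce Theorem \ref{T1} and the implications a)$\Rightarrow$b)$\Rightarrow$c) from Proposition \ref{push}, which is proved in Sec.~\ref{secpush}.

\subsection{Families of broken characteristics}
Let $E$ be the set of step functions $\ep:[0,1]\to\{\pm1\}$ with the $L^1$ distance. This is a geodesic space: to go from $\ep$ to $\ep'$, replace $\ep$ by $\ep'$ on a growing interval. So a continuous map from $E$ or $E\times[0,1]$ to a Riemann domain is Lipschitz as soon as its projection to $\C$ is.

A {\it family} $W$ over $(x,s)$ is a pair of Lipschitz maps with relatively compact images,
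$$(\ep,t)\mapsto\gamma_\ep(t)\in X,\qquad \ep\mapsto m_\ep\in D,$$
such that
\begin{equation}\label{constraint}
\gamma_\ep(0)=x,\qquad\gamma_\ep(1)=x_0,\qquad \pi(m_\ep)=s-\int_0^1\ep\,d(z\circ\gamma_\ep).
\end{equation}
Families are compared in the uniform distance. For small $\xi,\eta\in\C$, the formulas
$$\gamma_\ep(t)+(1-t)\xi,\qquad m_\ep+\Big(\eta+\xi\int_0^1\ep\,dt\Big)$$
define a family $W^{\xi,\eta}$ over $(x+\xi,s+\eta)$.

Let $\Delta_k=\{0\le t_1\le\dots\le t_k\le1\}$, and put $t_0=0$, $t_{k+1}=1$. Given a sign $\nu$ and a point of $\Delta_k$, let $\ep$ be equal to $\nu_j:=(-1)^j\nu$ on $(t_j,t_{j+1})$. Put $x_j=\gamma_\ep(t_j)$ and $z_j=z(x_j)$. Then \eqref{constraint} gives
\begin{equation}\label{vertices}
s=\pi(m_\ep)-\nu z(x)+2\sum_{j=1}^k\nu_{j-1}z_j+\nu_kz(x_0).
\end{equation}

\subsection{The value of a family}
For data $\phi$, define
\begin{equation}\label{series}
f_\nu[W]=\sum_{k\ge0}(-1)^k\int_{\Delta_k}a_{\nu_0}(x_1)\cdots a_{\nu_{k-1}}(x_k)\,\phi_{\nu_k}(m_\ep)\,dz_1\wedge\dots\wedge dz_k .
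\end{equation}
Let $M$ be a Lipschitz constant of $W$. Changing $t_l$ by $\delta$ changes $\ep$ by at most $2\delta$ in $L^1$. Therefore $|\partial z_j/\partial t_l|\le3M$ almost everywhere, and by Hadamard's inequality the Jacobian is at most $(3M)^kk^{k/2}$. Since $\Delta_k$ has volume $1/k!$, the series converges, and
\begin{equation}\label{estimate}
|f_\nu[W]|\le{\rm const}\cdot\sup_{\ep}|\phi(m_\ep)| .
\end{equation}
The same bounds hold uniformly for $W^{\xi,\eta}$, whose integrands are holomorphic in $(\xi,\eta)$. So
$$F_W(x+\xi,s+\eta):=\big(f_+[W^{\xi,\eta}],\,f_-[W^{\xi,\eta}]\big)$$
is holomorphic on a neighbourhood of $(x,s)$ that does not depend on $\phi$.

\begin{Lemma}\label{invar}
If a family $W'$ over $(x',s')$ is sufficiently close to $W$, then $F_{W'}=F_W$ near $(x',s')$.
\end{Lemma}

\textsc{Proof.} It suffices to show that two families over the same point, both close to $W$, have the same value. Join them by linear interpolation in the coordinates $z$ and $\pi$. This preserves \eqref{constraint}.

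For each $k$ we obtain a Lipschitz map from $\Delta_k\times[0,1]$ to the submanifold of $X^k\times D$ defined by \eqref{vertices}. That submanifold has complex dimension $k$, so the holomorphic $k$-form in \eqref{series} is closed on it. On each face of $\partial\Delta_k\times[0,1]$ one of the relations $z_1=z(x)$, $z_j=z_{j+1}$, $z_k=z(x_0)$ holds identically, so the form vanishes there. Stokes' formula, which is valid for Lipschitz maps, gives the result. $\Box$

\subsection{The \'etale space}
Consider the sheaf on $X\times\C$ whose sections over an open set are collections of holomorphic $\C^2$-valued functions on that set, indexed by all $\phi\in\cO(D)^2$. Its \'etale space is Hausdorff, by the identity theorem. Every family $W$ defines a point of it, the germ of $F_W$. By Lemma \ref{invar} these points form an open set, and a continuous path of families defines a continuous path in this set.

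For $m\in D$, let $h(m)$ be the germ of the constant family $\gamma_\ep=x_0$, $m_\ep=m$. Define $\cS$ to be the connected component of our open set that contains $h(D)$.

For a constant family, $F_W$ is the series of successive approximations for the integral form of \eqref{sys},
$$f_\nu(z,s)=\phi_\nu\big(s+\nu(z-z(x_0))\big)+\int_{z(x_0)}^za_\nu(z')f_{-\nu}\big(z',s+\nu(z-z')\big)dz',$$
with integration along straight segments. Thus the tautological functions on $\cS$ solve the Cauchy problem near $h(D)$. By the identity theorem they satisfy \eqref{sys} on all of $\cS$. So $\cS$ is a solution surface.

\subsection{Moving a family along a ray}
Fix $\theta$. Write $\ell_+=\ell_\theta$ and $\ell_-=\ell_{\theta+\pi}$ on $X$, and $\ell_D=\ell_\theta$ on $D$. For $\ep\in E$ with jumps exactly at $0<t_1<\dots<t_k<1$, put
$$\Lambda(\ep)=\ell_D(m_\ep)+2\sum_{j=1}^k\ell_{\nu_{j-1}}(x_j)\in(0,\infty].$$

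\begin{Prop}\label{push}
Let $W$ be a family over $(x,s)$, and let $0<L<\infty$. If $\Lambda(\ep)>L$ for all $\ep\in E$, there is a continuous path of families over $(x,s+le^{i\theta})$, $0\le l\le L$, starting at $W$.
\end{Prop}

\subsection{Proof of Theorem \ref{T1}}
For 1), let $\gamma_\ep$ be an initial piece of $\gamma$, reversed and independent of $\ep$. Put $m_\ep=m+(-\int\ep\,d(z\circ\gamma_\ep))$. As the piece grows, we obtain a continuous path of families starting at a constant one.

For 2), let $y$ be the germ of $W$, and put $L=\ell_\theta(y)$. The point $y+Le^{i\theta}$ does not exist, so by Proposition \ref{push} there is an $\ep$ with $\Lambda(\ep)\le L$. Put
$$\beta=\pi(m_\ep)+\ell_D(m_\ep)e^{i\theta},\qquad\omega_j=z_j+\nu_{j-1}\ell_{\nu_{j-1}}(x_j)e^{i\theta}.$$
By \eqref{vertices}, the point $s+\Lambda(\ep)e^{i\theta}$ has the form \eqref{broken}. Points near $y$ are germs of the families $W^{\xi,\eta}$, whose images lie in fixed compact sets. $\Box$

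\subsection{Proof of a)$\Rightarrow$b)$\Rightarrow$c) in Theorem \ref{T2}}
Assume a), and fix $y\in\cS^x$ and $L$. Suppose that $b$ is small and $\ell_\theta(y+ibe^{i\theta})\le L$. Apply Theorem \ref{T1}, 2). Lengths of rays from a compact set are bounded below, so $k$ is bounded independently of $b$. The ends $\beta,\omega_j$ range over finite sets. Hence there are finitely many possible points \eqref{broken}, and finitely many possible $b$. This proves b).

Assume b), and take $D=\C\setminus\{0\}$. By Theorem \ref{T1}, 1), a region $|s|>N$ lifts to $\cS^x$, and there the two elementary solutions are given by $\hat T$. Now apply $\theta$-finiteness to a compact segment in this region which lies behind the disc $|s|\le N$ and crosses all lines of direction $\theta$ meeting that disc. This gives c). $\Box$

\section{Proof of Proposition \ref{push}}\label{secpush}

\subsection{The displacement}
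Let $C\subset X$ and $C_D\subset D$ be compact sets containing the images of $W$. By lower semicontinuity there are a constant $c>0$ and increasing sequences of Lipschitz functions $r^n_\pm$ on $C$ and $r^n_D$ on $C_D$ such that
$$c\le r^n_\bullet<\ell_\bullet,\qquad r^n_\bullet\to\ell_\bullet\ \text{ pointwise}\qquad(\bullet=+,-,D).$$
Let $P_n=\{(t',t''):0\le t'<t''\le1,\ t''-t'<1/n\}$. On $P_n$ put
$$\mu^n_\ep(t',t'')=\min_{t'\le t\le t''}r^n_{\ep(t')}(\gamma_\ep(t)),$$
and define
$$v^n_\ep(t)=n^2\iint_{P_n\cap\{t'<t<t''\}}\big(\ep(t')-\ep(t'')\big)\mu^n_\ep(t',t'')\,dt'dt'' .$$
For fixed $n$, this real function is Lipschitz in $(\ep,t)$ and vanishes at $t=0,1$. The domain of integration has area at most $1/(2n^2)$, so
\begin{equation}\label{room}
-r^n_-(\gamma_\ep(t))\le v^n_\ep(t)\le r^n_+(\gamma_\ep(t)).
\end{equation}
Since $\int\ep\,dv^n_\ep=2\sum_j\nu_{j-1}v^n_\ep(t_j)$ and $2\sum_{t'<t_j<t''}\nu_{j-1}=\ep(t')-\ep(t'')$, we have
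\begin{equation}\label{energy}
\int_0^1\ep\,dv^n_\ep=n^2\iint_{P_n}\big(\ep(t')-\ep(t'')\big)^2\mu^n_\ep(t',t'')\,dt'dt'' .
\end{equation}
Put $\Lambda_n(\ep)=r^n_D(m_\ep)+\int\ep\,dv^n_\ep$. By \eqref{energy}, this is a Lipschitz function of $\ep$.

\begin{Claim}\label{gamma}
There is an $n$ such that $\Lambda_n(\ep)\ge L$ for all $\ep\in E$.
\end{Claim}

The Claim implies the Proposition. Indeed, for $0\le l\le L$ consider
$$\gamma_\ep(t)+\frac{le^{i\theta}}{\Lambda_n(\ep)}v^n_\ep(t),\qquad m_\ep+\frac{le^{i\theta}}{\Lambda_n(\ep)}r^n_D(m_\ep).$$
By \eqref{room} these points exist and stay in compact sets. They are Lipschitz in $(\ep,t)$ and uniformly continuous in $l$. By the definition of $\Lambda_n$, they satisfy \eqref{constraint} with $s+le^{i\theta}$ in place of $s$.

\subsection{Proof of Claim \ref{gamma}}
Suppose that $\Lambda_n(\ep_n)<L$ for every $n$. We use a compactness argument of the kind introduced in \cite{BBM}.

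\subsubsection{Compactness}
By \eqref{energy},
\begin{equation}\label{bound}
n^2\iint_{P_n}(\ep_n(t')-\ep_n(t''))^2\,dt'dt''\le L/c .
\end{equation}
Divide $[0,1]$ into $2n$ equal intervals. On each of them, let $\ep_n^*$ be a sign that $\ep_n$ takes on at least half of the interval.

An interval in which $\ep_n\ne\ep_n^*$ on a set of measure $\delta$ contributes at least $n\delta$ to \eqref{bound}. Two adjacent intervals on which $\ep_n^*$ has opposite signs contribute at least $1/4$. Hence $\|\ep_n-\ep_n^*\|_{L^1}\le2L/(cn)$, and $\ep^*_n$ has at most $4L/c$ jumps.

Step functions with a bounded number of jumps form a compact subset of $E$. So along a subsequence $\ep_n\to\ep\in E$. Then $\gamma_{\ep_n}\to\gamma_\ep$ uniformly, and $m_{\ep_n}\to m_\ep$.

\subsubsection{Lower bound}
Fix $N$ and a real $\chi\in C_c^\infty(0,1)$ with $-r^N_-\circ\gamma_\ep<\chi<r^N_+\circ\gamma_\ep$. For large $n$ and $(t',t'')\in P_n$, checking the two cases of unequal signs gives
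$$\big(\ep_n(t')-\ep_n(t'')\big)^2\mu^n_{\ep_n}(t',t'')\ge2\big(\ep_n(t')-\ep_n(t'')\big)\chi(t').$$
Therefore \eqref{energy}, for $\ep_n$, is at least
$$2n^2\int_0^{1/n}\!\int_0^1\ep_n(t)\big(\chi(t)-\chi(t-\delta)\big)\,dt\,d\delta .$$
This tends to $\int\ep\chi'\,dt=2\sum_j\nu_{j-1}\chi(t_j)$, where the $t_j$ are the jumps of $\ep$. Taking the supremum over $\chi$, we get
$$r^N_D(m_\ep)+2\sum_jr^N_{\nu_{j-1}}(x_j)\le L .$$
Letting $N\to\infty$ gives $\Lambda(\ep)\le L$, contrary to the hypothesis. $\Box$

\section{Necessity of the condition}

We prove c)$\Rightarrow$a). Replacing $V$ by $e^{-2i\theta}V$ and $s$ by $e^{-i\theta}s$, we may assume that $\theta=0$.

\subsection{Changing the initial point}
For an entire function $F=\sum F_n\lambda^n$ of exponential type, put $\hat F=\sum n!F_ns^{-n-1}$. Let $A_F$ be the set of $s$ such that $\hat F$ does not continue from infinity along the half-line $s+(-\infty,0]$. It is a closed subset of a horizontal half-strip, bounded on the left and stable under translation to the right. Let $F^\sharp$ be the continuation to $\C\setminus A_F$. It equals $\hat F$ outside the half-strip.

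Let $\cA$ consist of those $F$ for which every set $A_F\cap\{\Re s\le L\}$ lies on finitely many horizontal lines. The next lemma is a form of Hurwitz's theorem on addition of singularities.

\begin{Lemma}\label{ring}
We have $A_{FG}\subset A_F+A_G$. In particular, $\cA$ is a ring.
\end{Lemma}

\textsc{Proof.} Let $s\notin A_F+A_G$. Then $A_F$ and $s-A_G$ are disjoint closed sets, stable under translation to the right and to the left respectively. So there is a smooth curve $\Re t=\chi(\Im t)$, vertical near infinity, with the first set strictly on its right and the second strictly on its left. Orient it downwards and consider
$$\frac1{2\pi i}\int F^\sharp(t)\,G^\sharp(s-t)\,dt .$$
The integrand is $O(|t|^{-2})$. The integral is independent of the curve and holomorphic in $s$. For $\Re s\ll0$ the curve can be taken vertical and then closed into a circle, which gives the usual formula for $\widehat{FG}(s)$. $\Box$

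\medskip
Condition c) says that the entries of all $T(x,x_0;\cdot)$ lie in $\cA$. We have $\det T=1$ and $T(x,x')=T(x,x_0)T(x',x_0)^{-1}$. Hence {\it c) holds for every initial point}.

\subsection{An inverse problem}
The derivation of the Gelfand--Levitan equation from causality, used below, is classical; see \cite{Bu}.

\begin{Lemma}\label{GLlemma}
Let $q$ be holomorphic near $0$, and let $w$ be a germ at $(0,0)$ of a solution of \eqref{wave} with $w(z,z)=1$. Suppose that $f=w(0,\cdot)$ and $g=w_z(0,\cdot)$ continue analytically along $[0,2\ell]$. Then every solution of $y''=qy$ continues meromorphically to a neighbourhood of $[0,\ell]$.
\end{Lemma}

\textsc{Proof.} For small real $z,s$, the distribution $w\cdot1_{s>z}$ solves \eqref{wave}, because $w$ is constant on the characteristic $s=z$. Its Cauchy data are $f1_{s>0}$ and $g1_{s>0}-\delta_0$. Formula \eqref{riemann} applies to it, as one sees by smoothing in $s$. Since it vanishes for $s<z$, we obtain, for small $z>0$ and $-z<s<z$,
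$$R(z,s)=f(s+z)+\int_{-z}^s\big(J(z,t)f(s-t)+R(z,t)g(s-t)\big)dt .$$
Differentiate in $s$ and use $f(0)=1$:
\begin{equation}\label{GLeq}
R_s-J=f'(s+z)+g(0)R+\int_{-z}^s\big(J(z,t)f'(s-t)+R(z,t)g'(s-t)\big)dt .
\end{equation}

Put $N_z(\tau)=(R_s-J)(z,z\tau)$ for $-1\le\tau\le1$. As $J$ and $R$ are even in $s$, both are recovered from the even and odd parts of $N_z$:
\begin{equation}\label{recover}
J(z,z\tau)=-N_z^{\rm ev}(\tau),\qquad R(z,z\tau)=1+z\int_{-1}^\tau N_z^{\rm odd}(\tau')\,d\tau'.
\end{equation}
Substitution turns \eqref{GLeq} into
$$N_z=F_z+zH_zN_z,\qquad F_z(\tau)=(f'+g)(z+z\tau),$$
where $H_z$ is an integral operator on $L^2[-1,1]$ with bounded kernel. This kernel involves only the values of $f,g$ and their derivatives on $[0,2z]$. So $F_z$ and $H_z$ are holomorphic in $z$ on a convex neighbourhood of $[0,\ell]$.

The operator $1-zH_z$ is invertible at $z=0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, its inverse is meromorphic on that neighbourhood. Hence so is $N_z$. By \eqref{recover}, so are
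$$1+\frac12\int_{-z}^zJ(z,t)\,dt\qquad\text{and}\qquad\frac12\int_{-z}^zR(z,t)\,dt .$$
By \eqref{riemann} with constant data, these two functions form a basis of solutions of $y''=qy$. $\Box$

\begin{Lemma}\label{noend}
Suppose that $V$ is not rational. Then $V^{1/4}$ and $xV^{1/4}$, as functions of $z$, cannot both continue meromorphically through the end of a ray of $X$.
\end{Lemma}

\textsc{Proof.} Otherwise $\rho=V^{1/4}$ and $x$ are meromorphic at the end $\omega$. The identities $dx/dz=\rho^{-2}$ and $V(x)=\rho^4$ persist near $\omega$.

If $x$ has a pole at $\omega$, it maps punctured neighbourhoods of $\omega$ onto punctured neighbourhoods of $\infty$. Then $V$ has a finite or infinite limit at $\infty$, so it is rational.

Thus $x(\omega)$ is finite. Let $j$ be the order of $\rho$ at $\omega$, and $n$ the order of $V$ at $x(\omega)$. Then $x-x(\omega)$ vanishes to order $1-2j\ge1$, and $n(1-2j)=4j$. Since $1-2j$ is prime to $4j$, we get $j=n=0$. So $x(\omega)\in\cU$, and the ray continues through $\omega$. This is a contradiction. $\Box$

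\subsection{Choice of a region}
From now on assume that c) holds and $(F_0)$ fails. By Lemma \ref{suff}, $V$ is not rational.

There is a point $p\in X$ at which one of the four lower limits of $\ell_\pm(p+ib)$, as $b\uparrow0$ or $b\downarrow0$, is finite. Changing the sign of $z$, and replacing $V$ by $\overline{V(\bar x)}$, preserve c) and permute these four numbers transitively. So we may assume that the smallest is
$$L_*=\liminf_{b\uparrow0}\ell_+(p+ib)<\infty .$$
After moving $p$ slightly to the right, we have $\liminf_{b\uparrow0}\ell_-(p+ib)>L_*$.

Choose $\eta>0$ so that this last lower limit exceeds $L_*+3\eta$, and so that the square of half-side $10\eta$ centred at $p$ lifts to $X$. In particular $L_*\ge10\eta$. Choose $0<H<\eta$ such that
$$\ell_+(p+ib)>L_*-\eta,\qquad\ell_-(p+ib)>L_*+3\eta\qquad(-2H<b<0).$$
Normalize $z$ by $z(p)=iH$. Then the union $G$ of the two rectangles
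$$P=\{|\Re z|<9\eta,\ |\Im z|<9\eta\},\qquad Q=\{-L_*-3\eta<\Re z<L_*-\eta,\ |\Im z|<H\}$$
lifts to $X$. We identify $G$ with its lift, so that $q\in\cO(G)$. Put $c=L_*-2\eta$ and $c'=L_*+2\eta$. By the definition of $L_*$,
\begin{equation}\label{many}
c<\ell_+(ib)<c'\quad\text{for infinitely many }b\in(2H/3,H).
\end{equation}

\subsection{Continuation of the Riemann function}
Let $R$ be the Riemann function based at $z=0$. In the coordinates $(u,v)$ it equals $1$ on both axes.

\subsubsection{Continuation that uses only $G$}
For $u\in\C$, let $\Gamma_u$ be the polygonal arc through $0,\Re u,u$. Let $\Omega$ be the open set of pairs $(u,v)$ with $\Gamma_u-\Gamma_v\subset G$. Apply (G) to thin simply connected neighbourhoods of $\Gamma_u$ and $\Gamma_v$. The same neighbourhoods serve for nearby pairs, so by uniqueness $R$ extends holomorphically to $\Omega$.

The set $\Omega$ contains the bidisc $|u|,|v|<4\eta$. It also contains $(t+ib,\,t'-ib')$ whenever
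\begin{equation}\label{inOmega}
0\le t\le c,\qquad0\le t'\le c',\qquad|t-t'|\le4\eta,\qquad0\le b,b'<H .
\end{equation}
Indeed, $\Gamma_u-\Gamma_v$ is then the union of
$$[-t',t],\qquad[t-t',t]+i[0,b],\qquad[-t',t-t']+i[0,b'],\qquad t-t'+i[0,b+b'] .$$
The first three sets lie in $Q$, and the last lies in $P$.

\subsubsection{Continuation that uses c)}
Put $z_1=4iH/3$. By \eqref{riemann}, the solution with data $(0,1/s)$ at $z=0$ is
$$\Phi(z,s)=\frac12\int_{-z}^z\frac{R(z,t)}{s-t}\,dt .$$
It is holomorphic off the segment $[-z,z]$. For $z$ near $z_1$, its continuation from the left across that segment is $\Phi\pm\pi iR$.

The functions $\Phi(z_1,\cdot)$ and $\Phi_z(z_1,\cdot)$ are linear combinations of entries of $\hat T$ for the initial point $z=0$. By c) for this initial point, $R(z_1,\cdot)$ and $R_z(z_1,\cdot)$ therefore continue to the right, up to $\Re s=2c'$, along all but finitely many horizontal lines starting on $(-z_1,z_1)$.

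In view of \eqref{many}, we can fix $b\in(2H/3,H)$ with two properties. First, $\ell:=\ell_+(ib)$ lies in $(c,c')$. Second, with $b'=4H/3-b\in(0,H)$, the Cauchy data of $R$ on the line $z=z_1$ continue along
$$(u,v)=(t+ib,\,t-ib'),\qquad0\le t\le c' .$$
For $t\le c$ this segment lies in $\Omega$, by \eqref{inOmega}. Put $(u_*,v_*)=(c+ib,\,c-ib')$.

\subsubsection{Transfer to the line $z=ib$}
Let $A$ be a thin convex neighbourhood of $[c,c']+ib$. Let $B$ be a small convex neighbourhood of the rectangle $[c,c']-i[0,b']$. We may assume that $z_1+A-A$ and $A-B$ lie in $P$. By \eqref{inOmega} we may also assume that $\{u_*\}\times B\subset\Omega$.

By (C), the germ of $R$ at $(u_*,v_*)$ extends to $A\times(A-z_1)$. In particular $R(\cdot,v_*)$ extends to $A$. Now apply (G) on $A\times B$, with the data $R(\cdot,v_*)$ and $R(u_*,\cdot)$. The resulting solution agrees with $R$ near $(u_*,v_*)$, hence near the connected set $\{u_*\}\times B$, which contains $(c+ib,c)$.

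The point $(t+ib,t)$ lies in $\Omega$ for $0\le t\le c$, and in $A\times B$ for $c\le t\le c'$. We conclude that $R$ continues analytically along this whole segment, that is, along
$$z=ib,\qquad s=ib+2t,\qquad0\le t\le c' .$$

\subsection{Finishing the proof of Theorem \ref{T2}}
The germ $w(z,s)=R(ib+z,ib+s)$ solves \eqref{wave} with the potential $q(ib+z)$, and $w(z,z)=1$. Its Cauchy data continue along $[0,2c']\supset[0,2\ell]$. By Lemma \ref{GLlemma}, all solutions of $y''=qy$ continue meromorphically through the end $ib+\ell$ of the ray from $ib$.

Among these solutions are $V^{1/4}$ and $xV^{1/4}$, since $\Psi=1$ and $\Psi=x$ solve \eqref{pde}. This contradicts Lemma \ref{noend}. $\Box$

\section{Continuation in the cone $K$}

We prove Theorem \ref{T3}. Given $\bU$, use affine coordinates $s=s_0+ae^{-i\alpha}+be^{i\alpha}$ in which $\bU=(0,a_1)\times(0,b_1)$. Then $\bU+K$ is the open quadrant $a,b>0$. By symmetry it is enough to discuss cuts of direction $-\alpha$, which are the horizontal ones in these coordinates.

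\subsection{Necessity}
Fix $x$. By 1), for large $N$ the half-plane $\Re s<-N$ lifts to $\cS^x$, and there the elementary solutions are given by $\hat T$. We may assume that $\hat T$ converges for $|s|>N$. Take $\bU$ in this half-plane with $\{|s|\le N\}\subset\bU+K$, and apply 2).

For each $b_2>b_1$, a sufficiently thin strip $(0,\delta)\times(0,b_2)$ misses both the cuts and the disc. So the extension equals $\hat T$ on it. Hence $\hat T$ continues along every horizontal line that meets the disc, at least until it reaches a point of $\Gamma$. This is c) for $\theta=-\alpha$, and Theorem \ref{T2} gives $(F_{-\alpha})$.

\subsection{The surface for data on $S_\alpha$}
Now assume $(F_{\pm\alpha})$. Let $\tilde D$ be the whole $\tau$-plane with the projection $e^\tau$, and put $\tilde\cS=\cS(x_0,\tilde D)$. The domain $\tilde D$ is $\theta$-finite for every $\theta$. So the fibres of $\tilde\cS$ are $\theta$-finite for $\theta=\pm\alpha$ and $\theta=\pi\pm\alpha$. We shall find $\cS$ inside $\tilde\cS$.

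\subsubsection{Carriers}
Write $f^\phi=(f_+,f_-)$ for the solution on $\tilde\cS$ with entire data $\phi$. A compact set $B\subset\tilde D$ {\it carries} $y\in\tilde\cS$ if $|f^\phi(y)|\le c_O\sup_O|\phi|$ for every neighbourhood $O$ of $B$. By \eqref{estimate}, nearby points have a common carrier. By P\'olya's theorem on the conjugate indicator diagram \cite[Ch.~5]{Bo}, every $y$ has a smallest convex carrier $B(y)$.

Let $\vartheta_w(\tau)=\tau+\log(1+we^{-\tau})$ be the translation by $w$ on $\tilde D$. By uniqueness, $\partial_sf^\phi=f^{\partial_s\phi}$. Taylor's formula therefore gives
\begin{equation}\label{transl}
f^\phi(y+w)=f^{\phi\circ\vartheta_w}(y),
\end{equation}
provided that $y+w$ exists and $|w|<\min_{B(y)}|e^\tau|$. Here the functional on the right is extended by continuity to functions holomorphic near $B(y)$. In particular, $\vartheta_w(B(y))$ carries $y+w$.

\subsubsection{Definition of $\cS$}
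Let $\cS'=\{y:B(y)\subset S_\alpha\}$. Take $y\in\cS'$ and a compact convex neighbourhood $O\subset S_\alpha$ of $B(y)$. By \eqref{transl}, the bound $|f^\phi|\le c\sup_O|\phi|$ holds near $y$ in its fibre. By (C), such a bound holds near $y$ in $\tilde\cS$.

So $\cS'$ is open. Approximating data on $S_\alpha$ by polynomials in $\tau$, we see that all solutions with such data are defined on $\cS'$. Let $\cS$ be the component of $\cS'$ containing $h(S_\alpha)$. It is a solution surface. It satisfies 1), because for large $N$ the families used in the proof of Theorem \ref{T1}, 1) have all their points $m_\ep$ in a compact subset of $S_\alpha$.

\begin{Claim}\label{forward}
If $y\in\cS$, $w\in K$, and $y+w$ exists in $\tilde\cS$, then $y+w\in\cS$.
\end{Claim}

\textsc{Proof.} Along the segment from $y$ to $y+w$ the carriers lie in a fixed compact set. So we may subdivide it into steps to which \eqref{transl} applies. Since $\Im(e^{i\alpha}w)\ge0\ge\Im(e^{-i\alpha}w)$, such a step cannot take a point out of $S_\alpha$ through either boundary line. As $S_\alpha$ is convex in the coordinate $\tau$, the set $B(\cdot)$ stays inside it. $\Box$

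\subsection{Extension of a section}
Let $\sigma:\bU\to\cS^x$ be a section. We first work in $\tilde\cS^x$, where rays in all four coordinate directions have the finiteness property.

Applying it to leftward rays, choose $b_0\in(0,b_1)$ such that $\sigma$ continues along the closed segment $[0,a_1/2]\times\{b_0\}$. Let $L>b_1$. Only finitely many upward or downward rays from this segment have length at most $L$. So $\sigma$ extends to $(0,\delta]\times[0,L]$ for some $\delta=\delta(L)>0$, and these extensions are compatible.

For $b>0$, let $g(b)\in(0,\infty]$ be the supremum of those $a$ for which the extension continues along $(0,a)\times\{b\}$. Finiteness for rightward rays from $\{\delta\}\times[0,L]$ shows that $g(b)\le L$ for only finitely many $b\le L$. Also $g(b)\ge a_1$ for $b<b_1$. Put
$$\Gamma=\{(g(b),b):g(b)<\infty\}.$$
Then $\Gamma$ meets each $s-K$ in a finite set, the cuts miss $\bU$, and $\sigma$ extends to
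$$\{(a,b):b>0,\ 0<a<g(b)\}=(\bU+K)\setminus(\Gamma+\elr_{-\alpha}).$$
This set is connected, so the extension is unique. Each of its points is reached from $\bU$ by moving upwards and then to the right. By Claim \ref{forward}, the extension takes values in $\cS$. $\Box$

\section{Entire potentials}

We prove Theorem \ref{T4}.

\subsection{Potentials of slow growth}
We use the classical comparison with a function whose zeros are all positive. Let $\log M(r)=o(\sqrt r)$. Then $V=cx^m\prod(1-x/x_n)$, and by Jensen's formula the number $n(r)$ of zeros with $0<|x_n|\le r$ is $o(\sqrt r)$. Put $V^*(x)=|c|x^m\prod(1-x/|x_n|)$. Then $|V(x)|\ge|V^*(|x|)|$, and
$$\log\max_{|x|=r}|V^*|\le O(\log r)+r\int_0^\infty\frac{n(t)\,dt}{t(t+r)}=o(\sqrt r).$$

By Lemma \ref{suff}, 3), it suffices to show that $\int_0^\infty|V^*(r)|^{1/2}dr=\infty$. Suppose not. Then $g(w)=V^*(w^2)$ is entire of exponential type zero, and $|g|^{1/2}$ is integrable on $\R$. The Plancherel--P\'olya inequality \cite[Sec.~6.7]{Bo} states that, for $g$ of exponential type $t$ and any $p>0$,
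$$\int_\R|g(a+ib)|^pda\le e^{pt|b|}\int_\R|g(a)|^pda .$$
With $t=0$ and $p=1/2$, subharmonicity of $|g|^{1/2}$ shows that $g$ is bounded on $\C$. Hence $g$ is constant, and so $g=0$. This contradiction proves 1).

\subsection{A source of counterexamples}

\begin{Lemma}\label{fail}
Let $Z$ be a nonconstant entire function of finite order. Suppose that a branch $\xi(w)$ of its inverse is holomorphic along a segment $(0,r]e^{i\theta}$, and that $w\xi(w)\to1$ as $w\to0$ along it. Then $V=(Z')^2$ violates $(F_\theta)$.
\end{Lemma}

\textsc{Proof.} Here $z=\pm Z+{\rm const}$. Suppose that $(F_\theta)$ holds. Then all lines parallel to the segment, sufficiently close to it and distinct from it, lift well past the origin. So $\xi$ extends to a disc about $0$ slit along $(-\infty,0]e^{i\theta}$. It is univalent there, because $Z(\xi(w))=w$.

As $t\downarrow0$, the univalent functions $\xi_t(w)=t\xi(tw)$ converge to $1/w$ on the ray $\arg w=\theta$. By Koebe's distortion theorem they are locally bounded on the slit plane. By Vitali's theorem they converge to $1/w$ locally uniformly on it.

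Let $\Sigma$ be a closed sector that omits the direction $\pi-\theta$. By Hurwitz's theorem, for small $t$ every $x\in\Sigma$ with $|x|=1$ equals $\xi_t(w)$ for some $|w|\le2$. Thus $|Z(x/t)|\le2t$, and $Z$ is bounded on $\Sigma$. The complementary sector can be made arbitrarily narrow. By the Phragm\'en--Lindel\"of principle $Z$ is bounded, which is absurd. $\Box$

\subsection{The examples}
For 2), take
$$Z(x)=\frac{\sqrt x-\sin\sqrt x}{x\sqrt x}=\sum_{n\ge0}\frac{(-x)^n}{(2n+3)!}.$$
As $x\to+\infty$ we have $xZ(x)\to1$ and
$$Z'(x)=-x^{-2}\big(1+\tfrac12\cos\sqrt x\big)+O(x^{-5/2})<0 .$$
By Lemma \ref{fail}, $V_0=(Z')^2$ violates $(F_0)$. The series gives $|V_0(x)|\le e^{2\sqrt{|x|}}$. So $V(x)=e^{2i\theta}V_0(\kappa^2x/4)$ has the required properties.

For 3), take
$$Z(x)=2e^{x^2}\int_x^\infty e^{-t^2}dt .$$
This function has order $2$, and $xZ(x)\to1$ as $x\to\infty$, uniformly in closed subsectors of $|\arg x|<3\pi/4$. By Rouch\'e's theorem, Lemma \ref{fail} applies for every $|\theta|\le\pi/2$. Since $(F_\theta)$ and $(F_{\theta+\pi})$ are the same condition, $V=(Z')^2$ violates it for all $\theta$. $\Box$

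\end{document}
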